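\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{A General Selection Principle for Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mean-field game without monotonicity may have many solutions, although the $N$-player game from which it comes has at most one open-loop Nash equilibrium. We give a sufficient condition, stated in terms of the limiting game alone, for a solution to be the limit of these equilibria. It requires no potential, no order structure, no bound on the number of solutions and no reduction to finite dimension. A smooth branch of solutions is selected if the population cannot be driven out of its domain by players who give a uniformly distributed weight to a competing equilibrium. The decoupling fields then converge at rate $1/N$, and the limit is insensitive to vanishing perturbations of the costs. In games of conventions the condition leads to one-half dominance, and the uniform weight is sharp. In potential games it implies minimality, which proves the conjectured selection of minimizers wherever the condition holds. An example shows that the selection of minimizers can otherwise be destroyed by vanishing perturbations.
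\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe the equilibria of stochastic differential games with many players. Carmona and Delarue \cite{CD} recast the limiting problem as a forward-backward stochastic differential equation (FBSDE) of McKean-Vlasov type. They solved it without any monotonicity in the measure argument, and showed that each solution yields an approximate Nash equilibrium. At this level of generality there may be several solutions, and all of them pass that test. Yet, when the noise is non-degenerate, the finite game has at most one exact open-loop equilibrium. To use the theory as a prediction, one must know which solution this equilibrium approaches.

The question does not arise when the master equation has a global classical solution \cite{CDLL}. In general, compactness arguments show that limit points are weak, possibly random, solutions \cite{Fischer,Lacker16,Lacker20}. These arguments also apply to approximate equilibria, so they cannot choose between solutions. Selection has been established in two-state, one-dimensional linear-quadratic and optimal stopping models \cite{BZ,CDFP,DF,NST}. For potential games, it is conjectured that minimizers of the potential are selected. Cecchin and Dianetti \cite{CecDia} prove this for linear-quadratic games whose finite versions have a potential as well; see \cite{CecDel,GWZ} for related limits. The work closest to ours is that of Daudin, Jackson and Seeger \cite{DJS}. They state the conjecture precisely and prove it, for generic initial conditions, when the game is both potential and submodular. Submodularity supplies a comparison principle, and the potential supplies the solution with which to compare. They point out that, for a general game, it is not clear how even to guess the limit.

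The aim of this paper is to prove a selection theorem which uses neither structure. Consider a \emph{branch} of equilibria, that is, a classical solution $v$ of the master equation defined only on an open set $\cO$ of times and measures. At each instant, let the players replace the adjoint variable $v$ by $(1-U)v+UY$, where $Y$ is the adjoint variable of a competing weak equilibrium and $U$ is uniform on $[0,1]$, and average the resulting drift. We say that $v$ is \emph{dominant} at a state if no flow of measures obtained in this way can leave $\cO$. Our main result, Theorem \ref{th:main} in Section \ref{se:main}, says that dominant branches are selected. The state space has any dimension, the running cost is any uniformly convex function of the control, and nothing is assumed about the singularities of the game outside $\cO$. The costs of the $N$ players need not be symmetric, and may converge as slowly as one wishes.

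The proof rests on a property of the set of states where convergence to $v$ fails. Suppose that a ball touches this set from outside. Near the point of contact, we trap the $N$-player adjoint variables in a convex set which shrinks to $v$ across a layer of width $1/N$. The shrinking factor is a travelling wave of a scalar viscous conservation law, and the speed of this wave is where the uniform distribution comes from. It follows that the set is viable for the averaged dynamics described above. It does not meet the terminal time, so each of its points is the origin of a flow which leaves $\cO$.

Section \ref{se:app} draws the consequences. We prove propagation of chaos toward the dominant solution, and show that this solution minimizes the potential when there is one. We then make the criterion explicit in games with any number of competing conventions. We should state the limits of these results. Dominance is sufficient but is not shown to be necessary, the branch is taken as given, and closed-loop equilibria are not treated. In particular, we do not settle the conjecture of \cite{DJS} at states where no branch is dominant. Proposition \ref{pr:vortex} shows that, at a state with several minimizers, an arbitrarily small rotation of the costs can defeat all of them.

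Several ideas used here are classical. Our criterion is a dynamic relative of risk dominance \cite{HS}, of $p$-dominance \cite{MRS}, and of the uniform beliefs of global games \cite{MS}. Selection by aggregate noise appears in \cite{FP}, and selection by travelling waves in \cite{Hofbauer}. Averaging a velocity along the segment between two states is Vol'pert's rule \cite{Volpert}. We also rely on convex invariant sets for parabolic systems \cite{Weinberger} and on proximal aiming \cite{CLSW}.

\section{\textbf{Notation and Assumptions}}
\label{se:notation}

We write $\cP_2$ for the set of probability measures $\mu$ on $\RR^d$ with $M_2^2(\mu)=\int|x|^2d\mu<\infty$. \emph{It is always equipped with the $1$-Wasserstein distance $W_1$}, for which the sets $\{M_2\le r\}$ are compact. For $\bx=(x^1,\dots,x^N)\in(\RR^d)^N$ we set
$$
\|\bx\|^2=\frac1N\sum_{i=1}^N|x^i|^2,\qquad
\bar\mu_\bx=\frac1N\sum_{j=1}^N\delta_{x^j},\qquad
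\bar\mu^{-i}_\bx=\frac1{N-1}\sum_{j\ne i}\delta_{x^j}.
$$
The derivative $\partial_\mu$ is that of Lions; see \cite[Chapter 5]{CDbook}. Constants denoted by $C$ may change from line to line and never depend on $N$.

\subsection{The Finite Game}
Starting at time $t_0$, player $i\in\{1,\dots,N\}$ controls the state
$$
dX^i_t=\alpha^i_t\,dt+\sqrt2\,dW^i_t ,
$$
where the $W^i$ are independent $d$-dimensional Wiener processes. Any invertible constant volatility reduces to this one by a linear change of variables. Controls are square integrable, and progressively measurable for the filtration of all the initial states and Wiener processes. Player $i$ minimizes
$$
J^{N,i}=\EE\Bigl[g^{N,i}(\bX_T)+\int_{t_0}^Tf^{N,i}(t,\bX_t,\alpha^i_t)\,dt\Bigr].
$$
Nash equilibria are open-loop: when a player deviates, the others keep their control processes. The model case is
\begin{equation}
\label{eq:model}
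f^{N,i}(t,\bx,\alpha)=f(t,x^i,\bar\mu^{-i}_\bx,\alpha),\qquad g^{N,i}(\bx)=g(x^i,\bar\mu^{-i}_\bx).
\end{equation}

\vskip 2pt\noindent
\textbf{(A.1)} The functions $f(t,x,\mu,\alpha)$ and $g(x,\mu)$ are continuous, of at most quadratic growth in $(x,M_2(\mu),\alpha)$, and continuously differentiable in $(x,\alpha)$. For some $c_0,c_L>0$, the function $f-c_0|\alpha|^2$ is convex in $\alpha$, and
$$
|\partial_xg|\le c_L,\qquad |\partial_xf|+|\partial_\alpha f|\le c_L(1+|\alpha|).
$$

\vskip 2pt\noindent
\textbf{(A.2)} The functions $\partial_xf$, $\partial_\alpha f$ and $\partial_xg$ are Lipschitz continuous in all their arguments when $\alpha$ is restricted to a bounded set.

\vskip 2pt\noindent
\textbf{(A.3)} The costs $f^{N,i}$ and $g^{N,i}$ satisfy (A.1--2), with $(x,\mu)$ replaced by $\bx$ and $\partial_x$ by $\partial_{x^i}$. The constants $c_0$ and $c_L$ are the same; the other constants may depend on $N$.

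\subsection{The Adjoint System}
Let $B(t,x,\mu,y)$ be the minimizer of $\alpha\mapsto\alpha\cdot y+f(t,x,\mu,\alpha)$, and set
$$
F(t,x,\mu,y)=\partial_xf\bigl(t,x,\mu,B(t,x,\mu,y)\bigr),\qquad G=\partial_xg.
$$
These functions are Lipschitz continuous for bounded $y$, and $|B|+|F|\le C(1+|y|)$. Define $B^{N,i}(t,\bx,y)$, $F^{N,i}(t,\bx,y)$ and $G^{N,i}(\bx)$ in the same way. The adjoint system of the game is
\begin{equation}
\label{eq:NFBSDE}
\begin{split}
&dX^i_t=B^{N,i}(t,\bX_t,Y^i_t)\,dt+\sqrt2\,dW^i_t,\\
&Y^i_t=\EE\Bigl[G^{N,i}(\bX_T)+\int_t^TF^{N,i}(s,\bX_s,Y^i_s)\,ds\Bigm|\cF_t\Bigr].
\end{split}
\end{equation}
By Gronwall's lemma, $|Y^i_t|\le R$ for a constant $R\ge c_L$ depending only on $c_0$, $c_L$ and $T$. The next assumption is the only link between the finite games and their limit.

\vskip 2pt\noindent
\textbf{(A.4)} There is a sequence $\delta_N\to0$ such that, whenever $|y^i|\le R$ for all $i$,
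$$
\bigl\|\bigl((B,F,G)^{N,i}(t,\bx,y^i)-(B,F,G)(t,x^i,\bar\mu_\bx,y^i)\bigr)_{1\le i\le N}\bigr\|\le\delta_N(1+\|\bx\|).
$$

\vskip 2pt
Assumptions (A.1--4) are in force throughout, and we put $\epsilon_N=\delta_N+1/N$. In the model case \eqref{eq:model}, (A.3--4) follow from (A.1--2), with $\epsilon_N\le C/N$.

We recall what is known for fixed $N$. After truncation at $|y^i|=R$, the coefficients of \eqref{eq:NFBSDE} are bounded and Lipschitz. Since the noise is non-degenerate, the system has a unique solution from every initial condition, and $Y^i_t=u^{N,i}(t,\bX_t)$ for a continuous function $u^N$ which is Lipschitz in $\bx$ \cite{Delarue}. By interior parabolic regularity, $u^N$ is of class $C^{1,2}$ for $t<T$, and
\begin{equation}
\label{eq:NPDE}
\cL u^{N,i}=-F^{N,i}(t,\bx,u^{N,i}),\qquad u^{N,i}(T,\cdot)=G^{N,i},
\end{equation}
where
$$
\cL=\partial_t+\sum_{j=1}^N\bigl(\Delta_{x^j}+B^{N,j}(t,\bx,u^{N,j})\cdot\partial_{x^j}\bigr).
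$$
By the stochastic maximum principle \cite[Chapter 2]{CDbook}, every Nash equilibrium is given by the solution of \eqref{eq:NFBSDE}. Conversely, this solution is an equilibrium if $f^{N,i}$ and $g^{N,i}$ are convex in $(x^i,\alpha)$, as in \cite{CD}. Our results concern \eqref{eq:NFBSDE} and do not use this convexity.

\subsection{Weak Solutions of the Mean-Field Problem}
A \emph{weak solution} from $(t,\mu)$ consists of a filtration $(\cF_s)_{t\le s\le T}$, a Wiener process $W$ for it, continuous adapted processes $(X_s)$ and $(\mu_s)$ with values in $\RR^d$ and $\cP_2$, and a progressively measurable process $(Y_s)$ bounded by $R$, such that:
\begin{enumerate}
\item[(i)] $\mu_t=\mu$, and $\mu_s$ is the conditional law of $X_s$ given the flow $(\mu_r)_{t\le r\le T}$;
\item[(ii)] $dX_s=B(s,X_s,\mu_s,Y_s)\,ds+\sqrt2\,dW_s$;
\item[(iii)] $Y_s=\EE[\Xi_s\,|\,\cF_s]$ for $s=t$ and for almost every $s$, where
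$$
\Xi_s=G(X_T,\mu_T)+\int_s^TF(r,X_r,\mu_r,Y_r)\,dr .
$$
\end{enumerate}
When the flow is deterministic, this is the McKean-Vlasov FBSDE of \cite{CD}. We call the law of $(X_t,Y_t)$ the \emph{initial law} of the weak solution. The following variant of the compactness results of \cite{Fischer,Lacker16} is proved in the appendix.

\begin{lemma}
\label{le:compact}
Let $(t_n,\mu^n)\to(t,\mu)$, with $M_2(\mu^n)$ bounded. Suppose that either

$(a)$ $\gamma_n$ is the initial law of a weak solution from $(t_n,\mu^n)$, or

$(b)$ $\mu^n=\bar\mu_{\bx_n}$ with $\bx_n\in(\RR^d)^{N_n}$ and $N_n\to\infty$, and $\gamma_n$ is the empirical law of the pairs $(x^i_n,u^{N_n,i}(t_n,\bx_n))$.

\noindent Then a subsequence of $(\gamma_n)$ converges weakly to the initial law of a weak solution from $(t,\mu)$.
\end{lemma}

A \emph{convex test function} is a continuous function $\chi(x,y)$ which is convex in $y$, and bounded when $y$ is bounded. Let $m_\chi(t,\mu)$ be the supremum of $\EE[\chi(X_t,Y_t)]$ over all weak solutions from $(t,\mu)$.

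\begin{definition}
The set $\cK(t,\mu)$ of \emph{rivals} consists of the probability measures $\gamma$ on $\RR^d\times\{|y|\le R\}$ with first marginal $\mu$ such that $\int\chi\,d\gamma\le m_\chi(t,\mu)$ for every convex test function $\chi$.
\end{definition}

Thus $\cK$ contains the initial laws of the weak solutions, and is stable under mixing and under averaging of the adjoint variable. By Lemma \ref{le:compact}, $m_\chi$ is upper semicontinuous on the sets $\{M_2\le r\}$.

\subsection{Branches of Equilibria}
\begin{definition}
\label{de:branch}
A \emph{branch} is a function $v(t,x,\mu)\in\RR^d$, bounded by $R$, defined for $x\in\RR^d$ and for $(t,\mu)$ in a relatively open set $\cO\subset[0,T]\times\cP_2$, with the following properties.

$(i)$ The function $v$ and its derivatives $\partial_tv$, $\partial_xv$, $\partial^2_xv$, $\partial_\mu v$, $\partial_x\partial_\mu v$, $\partial_{x'}\partial_\mu v$, $\partial^2_\mu v$ are continuous. They are bounded near each point of $\cO$, uniformly in the space variables.

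$(ii)$ With $B_v(x)=B(t,x,\mu,v(t,x,\mu))$, we have $v(T,\cdot,\mu)=G(\cdot,\mu)$ and
\begin{equation}
\label{eq:master}
\begin{split}
\partial_tv&+\Delta_xv+\partial_xv\,B_v(x)+F(t,x,\mu,v)\\
&+\int\bigl[\partial_\mu v(x')B_v(x')+{\rm div}_{x'}\partial_\mu v(x')\bigr]\mu(dx')=0 .
\end{split}
\end{equation}

$(iii)$ From each point of $\cO$, the McKean-Vlasov equation with drift $B_v$ has a solution $X$ such that $(s,\PP_{X_s})\in\cO$ up to time $T$.
\end{definition}

By the chain rule, $X_s$ and $Y_s=v(s,X_s,\PP_{X_s})$ then solve the McKean-Vlasov FBSDE. We say that this solution is \emph{generated} by $v$. Its initial law is a rival. A game may have many branches with overlapping domains. We fix one of them and set, for $(t,\bar\mu_\bx)\in\cO$,
$$
v^i(t,\bx)=v(t,x^i,\bar\mu_\bx),\qquad e^i=u^{N,i}-v^i,\qquad e=(e^1,\dots,e^N).
$$

\begin{lemma}
\label{le:error}
If $\|\bx\|$ is bounded and $(t,\bar\mu_\bx)$ is close to a given point of $\cO$, then $\|\cL e\|\le C(\|e\|+\epsilon_N)$ for $t<T$, and $\|e\|\le C\epsilon_N$ for $t=T$.
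\end{lemma}

\begin{proof}
We have $\partial_{x^j}v^i=\mathbf 1_{i=j}\,\partial_xv+N^{-1}\partial_\mu v(x^j)$, so the operator norm of the matrix $(\partial_{x^j}v^i)_{i,j}$ is bounded. Moreover,
$$
\sum_j\Delta_{x^j}v^i=\Delta_xv+\int{\rm div}_{x'}\partial_\mu v\,d\bar\mu_\bx+O(1/N).
$$
Hence, by \eqref{eq:master},
$$
\cL v^i=-F(t,x^i,\bar\mu_\bx,v^i)+\sum_j\partial_{x^j}v^i\bigl[B^{N,j}(t,\bx,u^{N,j})-B(t,x^j,\bar\mu_\bx,v^j)\bigr]+O(1/N).
$$
Subtract this from \eqref{eq:NPDE}, and use (A.4) and the Lipschitz continuity of $B$ and $F$.
\end{proof}

\section{\textbf{The Selection Theorem}}
\label{se:main}

\subsection{Dominance and Main Result}
Let $(t,\mu)\in\cO$. A \emph{compromise drift} at $(t,\mu)$ is a vector field of the form
\begin{equation}
\label{eq:compromise}
b(x)=\EE\bigl[B\bigl(t,x,\mu,(1-U)\,v(t,x,\mu)+UY\bigr)\bigm|X=x\bigr],
\end{equation}
where $U$ is uniform on $[0,1]$ and the conditional law of $(X,Y)$ given $U$ belongs to $\cK(t,\mu)$. If the cost of the control is $|\alpha|^2/2$, then $b$ lies halfway between the drift of the branch and the drift of a rival.

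A \emph{compromise path} is a continuous curve $(\mu_t)_{t_0\le t\le t_1}$ in $\cP_2$, with $t_1\le T$ and $(t,\mu_t)\in\cO$ for $t<t_1$, which solves
$$
\partial_t\mu_t=\Delta\mu_t-{\rm div}(b_t\mu_t),
$$
where $b_t$ is a compromise drift at $(t,\mu_t)$ for almost every $t$. The equation means that $t\mapsto\int\varphi\,d\mu_t$ is absolutely continuous, with derivative $\int(\Delta\varphi+b_t\cdot\nabla\varphi)\,d\mu_t$, for each $\varphi\in C^2$ with bounded first and second derivatives.

\begin{definition}
The branch $v$ is \emph{dominant} at $(t_0,\mu_0)\in\cO$ if every compromise path starting from $\mu_0$ at time $t_0$ satisfies $(t_1,\mu_{t_1})\in\cO$.
\end{definition}

The finite games play no part in this definition. To check it, an outer bound on the rivals is enough.

\begin{theorem}
\label{th:main}
Under (A.1--4), let the branch $v$ be dominant at $(t_0,\mu_0)$. Then for each $r>0$ there are $\varrho>0$ and $C>0$ such that
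\begin{equation}
\label{eq:main}
\frac1N\sum_{i=1}^N\bigl|u^{N,i}(t,\bx)-v(t,x^i,\bar\mu_\bx)\bigr|^2\le C\Bigl(\delta_N+\frac1N\Bigr)^2
\end{equation}
for all $N$ and all $(t,\bx)$ with $|t-t_0|+W_1(\bar\mu_\bx,\mu_0)\le\varrho$ and $\|\bx\|^2\le r$.
\end{theorem}

\subsection{A Locally Compact State Space}
Second moments may be lost in the limit, so we record them in a separate variable. Let
$$
\cZ=\bigl\{z=(t,\mu,r)\in[0,T]\times\cP_2\times\RR:\ M_2^2(\mu)\le r\bigr\},
$$
and let $\cZ_\cO$ be the open subset where $(t,\mu)\in\cO$. To a configuration we attach the point $z(t,\bx)=(t,\bar\mu_\bx,\|\bx\|^2)$.

Put $\varphi_0(x)=|x|^2$. Choose $\varphi_n\in C_c^\infty(\RR^d)$, $n\ge1$, with $\|\varphi_n\|_{C^2}\le2^{-n}$ and with dense span in $C^2_0(\RR^d)$. The map
$$
(t,\mu,r)\mapsto\Bigl(t,\ r,\ \int\varphi_1\,d\mu,\ \int\varphi_2\,d\mu,\dots\Bigr)
$$
is continuous and injective, with values in the Hilbert space $\HH$ of square summable sequences indexed by $n\ge-1$. The subsets $\{r\le r_0\}$ of $\cZ$ are compact. We may therefore identify $\cZ$ with a subset of $\HH$ whose intersections with closed balls are compact.

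For $z\in\cZ_\cO$, let $\cV(z)\subset\HH$ be the set of velocities
$$
V=\Bigl(1,\ \Bigl(\int(\Delta\varphi_n+b\cdot\nabla\varphi_n)\,d\mu\Bigr)_{n\ge0}\Bigr),
$$
where $b$ ranges over the compromise drifts at $(t,\mu)$.

\begin{lemma}
\label{le:usc}
The map $\cV$ is upper semicontinuous, with nonempty convex compact values. It is bounded when $r$ is bounded.
\end{lemma}

\begin{proof}
Countably many convex test functions suffice to define $\cK(t,\mu)$, by the Lindel\"of property. So a law of $(U,X,Y)$ with $|Y|\le R$ is allowed in \eqref{eq:compromise} if and only if $(U,X)$ has law ${\rm Leb}\otimes\mu$ and
$$
\EE[\vartheta(U)\chi(X,Y)]\le m_\chi(t,\mu)\,\EE[\vartheta(U)]
$$
for all convex test functions $\chi$ and all continuous $\vartheta\ge0$. These conditions are convex. They are closed jointly with $z$, because $m_\chi$ is upper semicontinuous. For bounded $r$ the laws are tight and $X$ is uniformly integrable. Finally, $V$ is linear in the law, and jointly continuous in the law and in $z$.
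\end{proof}

Call $z_0\in\cZ_\cO$ \emph{regular} if there is a constant $C$ such that $\|e(t,\bx)\|\le C\epsilon_N$ for all $N$ and all $z(t,\bx)$ in a fixed neighborhood of $z_0$. As $e$ is bounded, only large $N$ matter. Let $\cE$ be the set of points of $\cZ_\cO$ which are not regular. It is closed in $\cZ_\cO$.

\subsection{The Barrier}
The following proposition is the core of the argument.

\begin{proposition}
\label{pr:barrier}
Let $z_0\in\cZ_\cO$ and $p\in\HH$. Suppose that

$(i)$ $|z-z_0-p|\ge|p|$ for all $z\in\cE$ close to $z_0$;

$(ii)$ $\langle p,V\rangle>0$ for all $V\in\cV(z_0)$.

\noindent Then $z_0$ is regular.
\end{proposition}

\begin{proof}
Write $z_0=(t_0,\mu_0,r_0)$. We work in a neighborhood of $z_0$ where $(i)$ and Lemma \ref{le:error} apply.

\vskip 3pt
\textit{First Step. The test function.} Let
$$
\psi(z)=\langle p,z-z_0\rangle-|z-z_0|^2.
$$
Expanding the square in $(i)$ gives
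\begin{equation}
\label{eq:psiE}
\psi(z)\le-\tfrac12|z-z_0|^2,\qquad z\in\cE.
\end{equation}
Write $p-2(z-z_0)=(q_n)_{n\ge-1}$ and $\phi_z=\sum_{n\ge0}q_n\varphi_n$. We also regard $\psi$ as a function of $(t,\bx)$, through $z(t,\bx)$. Then $N\partial_{x^i}\psi=\nabla\phi_z(x^i)$, and so
\begin{equation}
\label{eq:nu}
N\sum_i|\partial_{x^i}\psi|^2=\nu(z):=4q_0^2\,r+\int\bigl(|\nabla\phi_z|^2-4q_0^2|x|^2\bigr)d\mu.
\end{equation}
The integrand has linear growth, so $\nu$ is continuous on $\cZ$. Note that $\nu(z)\ge\int|\nabla\phi_z|^2d\mu$.

For $\theta\in[0,2]$ and a law $\gamma(dx,d\xi)$ with first marginal $\mu$ and bounded $\xi$, define
$$
D(z,\theta,\gamma)=q_{-1}+\int\Bigl[\Delta\phi_z(x)+\nabla\phi_z(x)\cdot B\bigl(t,x,\mu,v(t,x,\mu)+\theta\xi\bigr)\Bigr]\gamma(dx,d\xi).
$$
On laws with a common bound on $\xi$, this function is jointly continuous, and Lipschitz in $\theta$. If $\theta>0$ and $\gamma$ is the empirical law of the pairs $(x^i,e^i/\theta)$, then by (A.4)
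\begin{equation}
\label{eq:Lpsi}
\cL\psi=D(z,\theta,\gamma)+O(\epsilon_N).
\end{equation}

Let $\cK_0$ be the image of $\cK(t_0,\mu_0)$ under $(x,y)\mapsto(x,y-v(t_0,x,\mu_0))$. It is compact. It contains $\mu_0\otimes\delta_0$, because the branch generates a solution. By convexity of the test functions, it is therefore stable under $\xi\mapsto s\xi$ for $s\in[0,1]$. Hence
$$
\Lambda(\theta)=\min_{\gamma\in\cK_0}D(z_0,\theta,\gamma),\qquad 0\le\theta\le2,
$$
is Lipschitz and non-increasing. Choosing in \eqref{eq:compromise} conditional laws which are piecewise constant in $U$, we see that $\min_{\cV(z_0)}\langle p,\cdot\rangle=\int_0^1\Lambda$. By $(ii)$,
$$
6\eta:=\int_0^1\Lambda(\theta)\,d\theta>0,\qquad\text{and so}\quad\Lambda(0)\ge6\eta .
$$
Fix $\eta'\in(0,1/3)$ such that
\begin{equation}
\label{eq:etaprime}
\Lambda(\theta+3\eta')\ge\Lambda(\theta)-\eta,\qquad0\le\theta\le1 .
\end{equation}

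\vskip 3pt
\textit{Second Step. Reduction to finitely many convex constraints.} Let $\Gamma$ be the set of laws $\gamma$ with first marginal $\mu_0$ and $|\xi|\le2R/\eta'$ such that $D(z_0,\theta,\gamma)\le\Lambda(\theta)-\eta$ for some $\theta\in[0,2]$. It is compact and disjoint from $\cK_0$.

By the definition of rivals, each $\gamma\in\Gamma$ is strictly separated from $\cK_0$ by a convex test function $\chi(x,\xi)$. (If $v+\xi$ is not bounded by $R$ under $\gamma$, take $(|v+\xi|-R)_+$.) All the measures involved have the same first marginal. We may thus mollify $\chi$, and add to it a constant and a small positive multiple of $|\xi|^2$, without losing the separation. By compactness we obtain smooth functions $\chi_1,\dots,\chi_J$, uniformly convex in $\xi$, with derivatives bounded for bounded $\xi$, such that
$$
\max_j\,\max_{\gamma\in\cK_0}\int\chi_j\,d\gamma<0,\qquad\qquad\max_j\int\chi_j\,d\gamma>0\quad\text{for all }\gamma\in\Gamma.
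$$
For $\theta\in[\eta',2]$, set
$$
\Psi_j(t,\bx;\theta)=\frac1N\sum_i\chi_j\bigl(x^i,e^i(t,\bx)/\theta\bigr).
$$
There are $\varrho_0,c>0$ such that, for $N$ large and $|z(t,\bx)-z_0|\le\varrho_0$:
\begin{enumerate}
\item[(a)] if $\theta\in[\eta',2]$ and $\Psi_j(t,\bx;\theta)\le0$ for all $j$, then $\cL\psi\ge\Lambda(\theta)-2\eta$;
\item[(b)] $N^{-1}\sum_i\chi_j(x^i,0)\le-c$, and $\Psi_j(t,\bx;\theta)<0$ for $\theta\in[1,2]$.
\end{enumerate}
Indeed, if (a) failed along a sequence with $N\to\infty$ and $z\to z_0$, then by \eqref{eq:Lpsi} the empirical laws of $(x^i,e^i/\theta)$ would have a limit point in $\Gamma$ integrating every $\chi_j$ to a non-positive number. This is impossible. For (b), note that $\mu_0\otimes\delta_0\in\cK_0$, and that by Lemma \ref{le:compact} the limit points of the empirical laws of $(x^i,e^i)$ belong to $\cK_0$. This gives the first inequality, and the second for $\theta=1$. The case $\theta>1$ follows by convexity.

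For $\varrho\le\varrho_0$, to be chosen below, let $\kappa=\varrho^2/10$ and
$$
Q_N=\{(t,\bx):|z(t,\bx)-z_0|\le\varrho\}.
$$
This set is compact. Let $\partial Q_N$ be its part where $|z-z_0|=\varrho$ or $t=T$. By \eqref{eq:psiE}, the compact set $\{z\in\cZ:|z-z_0|=\varrho,\ \psi\ge-4\kappa\}$ consists of regular points. Covering it by finitely many neighborhoods, and using Lemma \ref{le:error} at $t=T$, we get
\begin{equation}
\label{eq:boundary}
\|e\|\le C_\varrho\,\epsilon_N\qquad\text{on }\partial Q_N\cap\{\psi\ge-4\kappa\}.
\end{equation}

\vskip 3pt
\textit{Third Step. The travelling wave.} We claim that, for a suitable $\varrho$ and $N$ large,
\begin{equation}
\label{eq:claim}
\cL\psi\ge3\eta\qquad\text{on }Q_N\cap\{\psi\ge-3\kappa\}\cap\{t<T\}.
\end{equation}
If $\nu(z_0)=0$, then $\nabla\phi_{z_0}=0$ $\mu_0$-almost everywhere and $D(z_0,\cdot,\cdot)\equiv6\eta$. The set $\Gamma$ is then empty, and the claim follows from (a) with no constraint. So assume $\nu_0=\nu(z_0)>0$, and define
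$$
P(\theta)=\frac1{\nu_0}\int_0^\theta\bigl(\Lambda(s)-5\eta\bigr)ds .
$$
This function is concave, with $P(0)=0$ and $P(1)=\eta/\nu_0$. It is therefore positive on $(0,1]$. Let $h=1$ on $(-\infty,0]$ and $h'=-P(h)$ on $(0,\infty)$. Then $h$ is Lipschitz and positive, decreases to $0$, and satisfies $h''=P(h)P'(h)$ on $(0,\infty)$.

With a constant $C_1$ to be chosen, and for $s\ge-4\kappa$, put
$$
\lambda_s(t,\bx)=h\bigl(N(\psi-s)\bigr)+\tfrac32\eta'+C_1(t_0-t).
$$
We take $\varrho$ so small that $C_1\varrho\le\eta'/2$ and that $\nu P'(\theta)\le\Lambda(\theta)-4\eta$ on $Q_N$ for all $\theta\in[0,1]$. Then $h+\eta'\le\lambda_s\le h+2\eta'$ on $Q_N$. Let
$$
M(s)=\max_j\,\max_{Q_N}\,\Psi_j\bigl(t,\bx;\lambda_s(t,\bx)\bigr).
$$
The function $M$ is continuous, and negative for large $s$ by (b). We show that it never vanishes.

Suppose that $M(s)=0$, the maximum being attained at an index $j$ and a point $(t,\bx)$. Write $\lambda=\lambda_s$ and $\chi=\chi_j$. By (b), $\lambda<1$ at this point. Thus $\psi>s\ge-4\kappa$ there, and $\lambda$ is of class $C^{1,2}$ nearby. By \eqref{eq:boundary} and (b), the point is not in $\partial Q_N$ if $N$ is large. All the $\Psi_k$ are non-positive at this point, so (a) and \eqref{eq:etaprime} give $\cL\psi\ge\Lambda(h)-3\eta$. Using \eqref{eq:nu},
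\begin{equation}
\label{eq:Llambda}
\cL\lambda=-C_1+N\bigl(h'\cL\psi+\nu h''\bigr)=-C_1-NP(h)\bigl(\cL\psi-\nu P'(h)\bigr)\le-C_1 .
\end{equation}

Now let $\xi^i=e^i/\lambda$ and $\tilde\cL=\cL+2\lambda^{-1}\sum_k\partial_{x^k}\lambda\cdot\partial_{x^k}$. The product rule gives
$$
\lambda\,\tilde\cL\xi^i=\cL e^i-\xi^i\,\cL\lambda,
$$
and the chain rule gives
\begin{equation*}
\begin{split}
\tilde\cL\bigl[\chi(x^i,\xi^i)\bigr]={}&\partial_\xi\chi\cdot\tilde\cL\xi^i+\partial_x\chi\cdot\bigl(B^{N,i}+2\lambda^{-1}\partial_{x^i}\lambda\bigr)+\Delta_x\chi\\
&+2\,{\rm tr}\bigl(\partial_x\partial_\xi\chi\;\partial_{x^i}\xi^i\bigr)+\sum_k{\rm tr}\bigl((\partial_{x^k}\xi^i)^\dagger\,\partial^2_\xi\chi\;\partial_{x^k}\xi^i\bigr).
\end{split}
\end{equation*}
Since $\chi$ is uniformly convex in $\xi$, the second line is bounded below by a constant. No estimate on the derivatives of $u^N$ is needed here. Moreover, $\partial_{x^i}\lambda=h'\nabla\phi_z(x^i)$ and $\cL e^i$ are bounded on average over $i$, and $\lambda\ge\eta'$. The function $N^{-1}\sum_i\chi(x^i,\xi^i)$ has a local maximum at our point, and $t<T$. Averaging over $i$, we obtain
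$$
0\ge-C_2-\frac{\cL\lambda}{\lambda}\cdot\frac1N\sum_i\partial_\xi\chi(x^i,\xi^i)\cdot\xi^i,
$$
where $C_2$ does not depend on $C_1$, $\varrho$, $s$ or $N$. By convexity and (b),
$$
\frac1N\sum_i\partial_\xi\chi(x^i,\xi^i)\cdot\xi^i\ge\frac1N\sum_i\bigl[\chi(x^i,\xi^i)-\chi(x^i,0)\bigr]\ge c .
$$
With \eqref{eq:Llambda} and $\lambda<1$, this yields $C_1c\le C_2$. Choosing $C_1>C_2/c$ gives a contradiction.

Hence $M(-4\kappa)<0$. On $Q_N\cap\{\psi\ge-3\kappa\}$ we have $\lambda_{-4\kappa}\le h(N\kappa)+2\eta'\le3\eta'$ for $N$ large. So (a) and \eqref{eq:etaprime} give $\cL\psi\ge\Lambda(0)-3\eta\ge3\eta$ there. This proves \eqref{eq:claim}.

\vskip 3pt
\textit{Fourth Step. The rate.} From now on $\varrho$ is fixed. By Lemma \ref{le:error},
$$
\cL\|e\|^2\ge\frac2N\sum_ie^i\cdot\cL e^i\ge-C_3\bigl(\|e\|^2+\epsilon_N^2\bigr).
$$
So $w=\exp(C_3t)(\|e\|^2+\epsilon_N^2)$ satisfies $\cL w\ge0$, and is bounded by a constant $C_4$. Take $c'>0$ with $c'\nu\le3\eta$ on $Q_N$, and let
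$$
\omega=C_4\exp\bigl(-c'N(\psi+3\kappa)\bigr).
$$
By \eqref{eq:nu} and \eqref{eq:claim}, $\cL\omega=c'N\omega\,(c'\nu-\cL\psi)\le0$ on $Q_N\cap\{\psi\ge-3\kappa\}$. On the parabolic boundary of this set, either $\psi=-3\kappa$ and $w\le\omega$, or \eqref{eq:boundary} applies. The maximum principle gives $w\le\omega+C\epsilon_N^2$ throughout. Consequently,
$$
\|e\|^2\le C\epsilon_N^2+C_4\exp(-c'\kappa N)\le C\epsilon_N^2\qquad\text{on }Q_N\cap\{\psi\ge-2\kappa\}.
$$
Since $\psi(z_0)=0$, the point $z_0$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\textit{First Step.} Points of $\cZ_\cO$ with $t=T$ are regular. Indeed, Proposition \ref{pr:barrier} applies to them with $p=(1,0,0,\dots)$.

\vskip 3pt
\textit{Second Step.} We show that each $z_0\in\cE$ is the origin of a Lipschitz curve which stays in $\cE$ for a positive time and satisfies $\dot z\in\cV(z)$ almost everywhere.

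Choose $\varrho>0$ such that the points of $\cZ$ within distance $3\varrho$ of $z_0$ lie in $\cZ_\cO$. Let $\cE'$ be the compact set of those which belong to $\cE$. Fix a time step $\tau$ and put $\zeta_0=z_0$. Given $\zeta_k\in\HH$ with $|\zeta_k-z_0|\le\varrho$, let $z_k$ be a point of $\cE'$ nearest to $\zeta_k$. Then $|z_k-z_0|\le2\varrho$, so $p_k=\zeta_k-z_k$ satisfies condition $(i)$ of Proposition \ref{pr:barrier} at $z_k$. As $z_k$ is not regular, there is $V_k\in\cV(z_k)$ with $\langle p_k,V_k\rangle\le0$. Set $\zeta_{k+1}=\zeta_k+\tau V_k$. Then
$$
{\rm dist}(\zeta_{k+1},\cE')^2\le|p_k+\tau V_k|^2\le{\rm dist}(\zeta_k,\cE')^2+C\tau^2 .
$$
The construction runs for a time which does not depend on $\tau$. The interpolated curves are uniformly Lipschitz and stay within $C\sqrt\tau$ of the compact set $\cE'$. A subsequence thus converges uniformly to a curve in $\cE'$. By Lemma \ref{le:usc} and the convergence theorem for convex differential inclusions \cite[Section 1.4]{AC}, the limit satisfies $\dot z\in\cV(z)$.

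\vskip 3pt
\textit{Third Step.} Suppose that $z_0=(t_0,\mu_0,r_0)\in\cE$ for some $r_0$. Extend the curve of the second step to a maximal one, $z_t=(t,\mu_t,r_t)\in\cE$ for $t_0\le t<t_1$. Compromise drifts are bounded, so $\dot r_t\le C(1+\sqrt{r_t})$. The curve is therefore Lipschitz and has a limit $z_{t_1}\in\cZ$. The Fokker-Planck equation holds against the functions $\varphi_n$, $n\ge1$. By density and truncation it holds against all the required test functions, so $(\mu_t)$ is a compromise path.

By dominance, $z_{t_1}\in\cZ_\cO$, and hence $z_{t_1}\in\cE$. The first step shows that $t_1<T$, and the second then contradicts maximality. Thus all the points $(t_0,\mu_0,r_0)$ with $r_0\ge M_2^2(\mu_0)$ are regular. Those with $r_0\le r$ form a compact set, and \eqref{eq:main} follows by a finite covering. \hfill$\Box$

\section{\textbf{Propagation of Chaos and Applications}}
\label{se:app}

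Let the initial states $X^i_{t_0}$ be independent with law $\mu_0\in\cP_2$, and let $(\bX,\bY)$ solve \eqref{eq:NFBSDE}. Denote by $(\bar X^i,\bar Y^i)$ the copy of the solution generated by $v$ which has initial state $X^i_{t_0}$ and noise $W^i$. These copies are independent.

\begin{theorem}
\label{th:chaos}
If $v$ is dominant at $(t_0,\mu_0)$, then
$$
\lim_{N\to\infty}\EE\Bigl[\sup_{t_0\le t\le T}\bigl(\|\bX_t-\bar\bX_t\|^2+\|\bY_t-\bar\bY_t\|^2\bigr)\Bigr]=0 .
$$
In particular, the empirical measures of the Nash equilibria converge to the solution generated by $v$, for every sequence of games satisfying (A.3--4).
\end{theorem}

\begin{proof}
The flow $\mu_t=\PP_{\bar X^1_t}$ is a compromise path, in which the rival is $v$ itself. Compromise paths can be concatenated, so $v$ is dominant at every $(t,\mu_t)$. Fix $r$. By compactness of the flow, there is $\varrho>0$ such that \eqref{eq:main} holds, and $v$ is Lipschitz in $(x,\mu)$, on the region where $W_1(\bar\mu_\bx,\mu_t)\le\varrho$ and $\|\bx\|^2\le r$. Put $\Delta_N=\sup_tW_1(\bar\mu_{\bar\bX_t},\mu_t)$. By the law of large numbers, $\Delta_N\to0$ in probability. As long as $\bX$ stays in the above region,
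$$
\|\bY_t-\bar\bY_t\|\le C\bigl(\|\bX_t-\bar\bX_t\|+\Delta_N+\epsilon_N\bigr),
$$
and the difference of the drifts obeys the same bound. Gronwall's lemma gives $\|\bX_t-\bar\bX_t\|\le C(\Delta_N+\epsilon_N)$ up to the exit time. So, with probability tending to one, there is no exit unless $\sup_t\|\bX_t\|^2$ reaches $r$. The latter event has probability at most $C'/r$, with $C'$ independent of $r$ and $N$. Letting $N$ and then $r$ tend to infinity proves convergence in probability. Both differences are bounded, which completes the proof.
\end{proof}

\subsection{Potential Games}
Assume here that
$$
f(t,x,\mu,\alpha)=L(x,\alpha)+\frac{\delta\mathcal R}{\delta\mu}(\mu,x),\qquad g(x,\mu)=\frac{\delta\mathcal G}{\delta\mu}(\mu,x),
$$
where $\partial_\mu\mathcal R$ and $\partial_\mu\mathcal G$ are bounded and Lipschitz. The potential of the game is
$$
\mathcal J(\alpha)=\int_{t_0}^T\bigl(\EE[L(X_t,\alpha_t)]+\mathcal R(\PP_{X_t})\bigr)dt+\mathcal G(\PP_{X_T}),
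$$
where $dX_t=\alpha_tdt+\sqrt2\,dW_t$ and $X_{t_0}$ has law $\mu_0$. The model game \eqref{eq:model} has in general no potential for finite $N$. Dominance removes this difficulty, since it makes the limit independent of the approximation.

\begin{theorem}
\label{th:potential}
If a branch is dominant at $(t_0,\mu_0)$, then the solution which it generates minimizes $\mathcal J$. At such a state, the Nash equilibria of the model game \eqref{eq:model} therefore converge to a minimizer of the potential.
\end{theorem}

\begin{proof}
Consider the auxiliary game with costs $f^{N,i}=L(x^i,\alpha)+N\mathcal R(\bar\mu_\bx)$ and $g^{N,i}=N\mathcal G(\bar\mu_\bx)$. It satisfies (A.3--4) with $\delta_N=0$. Consider also the problem of minimizing, over all the controls jointly,
$$
\mathcal J^N=\EE\Bigl[\int_{t_0}^T\Bigl(\frac1N\sum_iL(X^i_t,\alpha^i_t)+\mathcal R(\bar\mu_{\bX_t})\Bigr)dt+\mathcal G(\bar\mu_{\bX_T})\Bigr].
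$$
This is a standard non-degenerate control problem, and it has an optimal control. That control is a Nash equilibrium of the auxiliary game, so it is given by \eqref{eq:NFBSDE}. By Theorem \ref{th:chaos}, $\min\mathcal J^N$ converges to the value of $\mathcal J$ at the solution generated by the branch. On the other hand, $\min\mathcal J^N$ is at most the cost of $N$ independent copies of any admissible control $\alpha$, and this cost tends to $\mathcal J(\alpha)$. This proves the first assertion. The second is Theorem \ref{th:chaos} applied to \eqref{eq:model}.
\end{proof}

\subsection{Games of Conventions}
We now compute the criterion in a class of games with $n$ competing outcomes. Let $f=|\alpha|^2/2$, so that $B=-y$ and $F=0$. Let $g_1,\dots,g_n$ and $\phi_1,\dots,\phi_n$ be smooth functions whose derivatives of every positive order are bounded, with $|\nabla g_k|\le c_L$. Set
$$
g(x,\mu)=\sum_{k=1}^n\pi_k(\mu)\,g_k(x),
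$$
where the $\pi_k$ are Lipschitz and non-negative, and sum to one. Convention $k$ prevails when its score $\int\phi_k\,d\mu$ is clearly the largest: for some $\varepsilon>0$,
$$
\pi_k(\mu)=1\qquad\text{if}\quad\int(\phi_k-\phi_j)\,d\mu>\varepsilon\quad\text{for all }j\ne k.
$$
Elsewhere the weights may depend on the whole measure in any way. Let $v_k=\nabla w_k$, where $\partial_tw_k+\Delta w_k-|\nabla w_k|^2/2=0$ and $w_k(T,\cdot)=g_k$. With $\tau=T-t_0$, introduce the matrix
$$
\Pi_{jk}=\int\bigl[\phi_j+\tau\,(\Delta\phi_j-\nabla\phi_j\cdot\nabla g_k)\bigr]d\mu_0 .
$$
To first order in $\tau$, this is the final score of $j$ when everybody expects $k$.

\begin{proposition}
\label{pr:conventions}
There is a constant $C_*$, depending only on $T$, the $g_k$ and the $\phi_k$, and equal to zero when these functions are affine, with the following property. If
\begin{equation}
\label{eq:half}
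\frac{\Pi_{11}+\Pi_{1k}}2>\frac{\Pi_{j1}+\Pi_{jk}}2+\varepsilon+C_*\tau^{3/2}\qquad\text{for all }j\ne1\text{ and all }k,
\end{equation}
then $v_1$ defines a branch which is dominant at $(t_0,\mu_0)$.
\end{proposition}

\begin{proof}
Let $\cO$ be the set of $(t,\mu)$ from which the drift $-v_1$ leads to a terminal law with $\int(\phi_1-\phi_j)\,d\mu_T>\varepsilon$ for all $j\ne1$. This set is open, and $v_1$ is a branch on it. Take a compromise path from $(t_0,\mu_0)$, possibly of length zero, and continue it from $t_1$ to $T$ with the drift $-v_1$. We must show that $\int\phi\,d\mu_T>\varepsilon$ for $\phi=\phi_1-\phi_j$.

Consider a weak solution from $(t,\mu_t)$, with flow $(\tilde\mu_s)$. The conditional law of $X_t$ given the flow is deterministic, so $X_t$ is independent of $\tilde\mu_T$. Also, $\EE|X_T-X_t|\le C\sqrt\tau$. Therefore
\begin{equation*}
\begin{split}
\EE[\nabla\phi(X_t)\cdot Y_t]&=\sum_k\EE\bigl[\pi_k(\tilde\mu_T)\,\nabla\phi(X_t)\cdot\nabla g_k(X_T)\bigr]\\
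&\le\max_k\int\nabla\phi\cdot\nabla g_k\,d\mu_t+C\sqrt\tau .
\end{split}
\end{equation*}
Since $\nabla\phi(x)\cdot y$ is a convex test function, all rivals obey this bound. We also have $|v_1-\nabla g_1|\le C\tau$. Hence, both before and after $t_1$,
$$
\frac{d}{dt}\int\phi\,d\mu_t\ge\min_k\int\Bigl[\Delta\phi-\nabla\phi\cdot\frac{\nabla g_1+\nabla g_k}2\Bigr]d\mu_t-C\sqrt\tau .
$$
Replacing $\mu_t$ by $\mu_0$ on the right costs at most $C\tau$. Integrate over $[t_0,T]$ and use \eqref{eq:half}. In the affine case all the error terms vanish.
\end{proof}

Up to its margin, \eqref{eq:half} says that convention $1$ is $\frac12$-dominant \cite{MRS} in the symmetric two-player game with payoff matrix $\Pi$. For instance, take $d=n$, $g_k(x)=-x_k$, $\phi_j(x)=(Ax)_j$ for an arbitrary matrix $A$, and $\mu_0$ centered. Then $\Pi=\tau A$. For small $\varepsilon$, every strict symmetric pure equilibrium of $A$ gives a solution of the mean-field game. If one of them is strictly $\frac12$-dominant, it is the one selected. Here the costs are convex, so exact Nash equilibria exist for every $N$.

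Suppose next that $\Pi_{ik}-\Pi_{jk}\ge\Pi_{ij}-\Pi_{jj}$ for all $i,j,k$, which is the marginal bandwagon property of \cite{KR}. Then only $k=j$ matters in \eqref{eq:half}, and the criterion is pairwise risk dominance.

Potential games are obtained by taking $\phi_k=-g_k$, and for $\mathcal G$ a smoothed minimum of the numbers $\int g_k\,d\mu$. The bandwagon property then means that no three of the $\nabla g_k$ form an obtuse triangle in $L^2(\mu_0)$. Under this condition, \eqref{eq:half} reduces to
$$
S_1<\min_{j\ne1}S_j-\varepsilon-C_*\tau^{3/2},\qquad S_k=\int\Bigl[g_k+\tau\Delta g_k-\frac\tau2|\nabla g_k|^2\Bigr]d\mu_0 .
$$
In the affine case, this proves the selection of the minimizer on every horizon and for any number of conventions, except where the two smallest $S_k$ are within $\varepsilon$ of each other.

\begin{remark}
The uniform law of $U$ is forced. Take $d=1$, $n=2$, $g_k(x)=y_kx$ with $y_1<y_2$, $\phi_1(x)=x$, $\phi_2=0$, and a general running cost $f=L(\alpha)$. Then $B$ is a decreasing function of $y$, and rivals are supported in $\{y_1\le y\le y_2\}$. Put
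$$
\bar b=\int_0^1B\bigl((1-\theta)y_1+\theta y_2\bigr)d\theta .
$$
The compromise drifts of the branch $v\equiv y_1$ are at least $\bar b$, and those of the branch $v\equiv y_2$ are at most $\bar b$. If $m$ is the mean of $\mu_0$, the first branch is thus dominant when $m+\tau\bar b>\varepsilon$, and the second when $m+\tau\bar b<-\varepsilon$. Both are defined on an interval of values of $m$ of length $\tau(B(y_1)-B(y_2))-2\varepsilon$. As $\varepsilon\to0$ the criterion decides the whole interval except one point, and the position of this point is given by the uniform average of $B$.
\end{remark}

\subsection{Minimality Alone Is Not Robust}
Theorem \ref{th:chaos} holds for all vanishing perturbations of the costs. One might expect that in a potential game the set of minimizers always enjoys the same stability. This is false.

Take $d=2$, $t_0=0$, $T=1$ and $f=|\alpha|^2/2$, and let $\mu_0$ be centered. Writing $m(\mu)$ for the mean of $\mu$, set
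$$
\mathcal G(\mu)=-2\sqrt{1+|m(\mu)|^2},\qquad g(x,\mu)=-x\cdot\beta(m(\mu)),\qquad\beta(m)=\frac{2m}{\sqrt{1+|m|^2}}.
$$
The control $\alpha\equiv0$ solves the mean-field game, with $\mathcal J=-2$. The minimizers are the constant controls of norm $\sqrt3$, with $\mathcal J=-5/2$. Let $\mathsf J$ be the rotation by a right angle, and define
$$
f^{N,i}=\tfrac12|\alpha|^2,\qquad g^{N,i}(\bx)=-x^i\cdot(I+a_N\mathsf J)\,\beta\bigl(m(\bar\mu^{-i}_\bx)\bigr).
$$
If $a_N\to0$, these games satisfy (A.3--4). Their costs are convex, so each has exactly one Nash equilibrium.

\begin{proposition}
\label{pr:vortex}
If $a_N\to0$ and $a_N\sqrt N\to\infty$, the Nash equilibria converge to the solution $\alpha\equiv0$, which does not minimize the potential.
\end{proposition}

\begin{proof}
Let $m_t$ be the average of the states and $\bar\alpha_t$ the average of the controls. The process $\bar\alpha$ is a bounded martingale, so $\EE[\mathsf J\bar\alpha_t\cdot\bar\alpha_1]=\EE[\mathsf J\bar\alpha_t\cdot\bar\alpha_t]=0$. Moreover, $m_1-\int_0^1\bar\alpha_t\,dt$ is $O(N^{-1/2})$ in $L^2$. Hence $\EE[\mathsf Jm_1\cdot\bar\alpha_1]=O(N^{-1/2})$. On the other hand, $\bar\alpha_1=(I+a_N\mathsf J)\beta(m_1)+O(\|\bX_1\|/N)$. Therefore
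$$
2a_N\,\EE\Bigl[\frac{|m_1|^2}{\sqrt{1+|m_1|^2}}\Bigr]\le\frac C{\sqrt N}.
$$
So $m_1\to0$ in probability. Each control is a bounded martingale whose terminal value then tends to $0$, and the result follows.
\end{proof}

\section{\textbf{Appendix: Proof of Lemma \ref{le:compact}}}

In case $(a)$, let $(X^n,Y^n,W^n,(\mu^n_s))$ be the given weak solution. In case $(b)$, solve \eqref{eq:NFBSDE} from $(t_n,\bx_n)$. Draw a player uniformly, independently of the noises, and add this index to the filtration at time $t_n$. Let $(X^n,Y^n,W^n)$ be the processes of this player, and $\mu^n_s$ the empirical measure. Property (i) of weak solutions then holds exactly. By (A.4), properties (ii) and (iii) hold up to errors in $B$, $F$ and $G$ which are $O(\delta_{N_n})$ in $L^2$. In both cases, extend the processes to $[0,T]$ by keeping them constant before $t_n$.

\vskip 3pt
\textit{First Step. Tightness.} The drifts are bounded, so $\EE|X^n_s-X^n_{s'}|^4\le C|s-s'|^2$ and $\EE\sup_s|X^n_s|^2\le C$. By (i) and Jensen's inequality,
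$$
\EE\bigl[W_1^4(\mu^n_s,\mu^n_{s'})\bigr]\le C|s-s'|^2,\qquad\EE\sup_sM_2^2(\mu^n_s)\le C .
$$
Thus $X^n$, $W^n$ and $(\mu^n_s)$ are tight in the corresponding spaces of continuous paths. Up to a null set of times, $Y^n$ is the sum of a bounded martingale and a Lipschitz process. Hence $\EE\int_0^{T-h}|Y^n_{s+h}-Y^n_s|^2ds\le Ch$. So $Y^n$ is bounded in $L^2(\Omega;H^{1/4}(0,T))$, and tight in $L^2(0,T)$. Along a subsequence, and after a change of probability space, these four processes and the variable $Y^n_{t_n}$ converge almost surely. Denote the limits by $X$, $W$, $(\mu_s)$, $Y$ and $Y_t$.

\vskip 3pt
\textit{Second Step. Identification.} Let $\cF_s$ be generated by $Y_t$ and by the restrictions of the four processes to $[t,s]$. Property (i) is a family of identities between expectations of bounded continuous functionals, so it passes to the limit. So does the integral form of (ii), because $Y^n$ converges strongly in $L^2(0,T)$. For the same reason, the process $\Xi^n$ converges uniformly on $[0,T]$ to $\Xi$, once its driver is set to zero before $t_n$ and that of $\Xi$ before $t$.

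Let $t<s<s'$, and let $H$ be a bounded continuous functional of the variables which generate $\cF_s$. Passing to the limit, we find that $W_{s'}-W_s$ is independent of $H$, and that
$$
\EE\Bigl[H\int_s^{s'}(Y_r-\Xi_r)\,dr\Bigr]=0 .
$$
So $W$ is a Wiener process for $(\cF_s)$. The process $\int_t^\cdot(Y_r-\EE[\Xi_r|\cF_r])\,dr$ is a Lipschitz martingale, and hence vanishes. This is (iii) for almost every $s$. Finally, $\cF_t=\sigma(X_t,Y_t)$, and $\EE[H(X_t,Y_t)(Y_t-\Xi_t)]=0$ for bounded continuous $H$, again by passage to the limit. This is (iii) for $s=t$. Since $\gamma_n$ is the law of $(X^n_{t_n},Y^n_{t_n})$, the lemma is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, 1984.

\bibitem{BZ} E. Bayraktar and X. Zhang, On non-uniqueness in mean field games, \emph{Proc. Amer. Math. Soc.} 148 (2020).

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

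\bibitem{CD} R. Carmona and F. Delarue, Probabilistic analysis of mean-field games, \emph{SIAM J. Control Optim.} 51 (2013).

\bibitem{CDbook} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem{CDFP} A. Cecchin, P. Dai Pra, M. Fischer and G. Pelino, On the convergence problem in mean field games: a two state model without uniqueness, \emph{SIAM J. Control Optim.} 57 (2019).

\bibitem{CecDel} A. Cecchin and F. Delarue, Selection by vanishing common noise for potential finite state mean field games, \emph{Comm. Partial Differential Equations} 47 (2022).

\bibitem{CecDia} A. Cecchin and J. Dianetti, Convergence for linear quadratic potential mean field games, arXiv:2602.14842, 2026.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.

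\bibitem{DJS} S. Daudin, J. Jackson and B. Seeger, A selection principle for submodular potential mean field games, arXiv:2612.15559, 2026.

\bibitem{Delarue} F. Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, \emph{Stochastic Process. Appl.} 99 (2002).

\bibitem{DF} F. Delarue and R. Foguen Tchuendom, Selection of equilibria in a linear quadratic mean-field game, \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{Fischer} M. Fischer, On the connection between symmetric $N$-player games and mean field games, \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{FP} D. Frankel and A. Pauzner, Resolving indeterminacy in dynamic settings: the role of shocks, \emph{Quart. J. Econ.} 115 (2000).

\bibitem{GWZ} X. Guo, M. Wang and Y. Zhang, Limit theory for $N$-player $\alpha$-potential games, arXiv:2606.09815, 2026.

\bibitem{HS} J. C. Harsanyi and R. Selten, \emph{A General Theory of Equilibrium Selection in Games}, MIT Press, 1988.

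\bibitem{Hofbauer} J. Hofbauer, The spatially dominant equilibrium of a game, \emph{Ann. Oper. Res.} 89 (1999).

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).

\bibitem{KR} M. Kandori and R. Rob, Bandwagon effects and long run technology choice, \emph{Games Econom. Behav.} 22 (1998).

\bibitem{Lacker16} D. Lacker, A general characterization of the mean field limit for stochastic differential games, \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem{Lacker20} D. Lacker, On the convergence of closed-loop Nash equilibria to the mean field game limit, \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).

\bibitem{MRS} S. Morris, R. Rob and H. S. Shin, $p$-dominance and belief potential, \emph{Econometrica} 63 (1995).

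\bibitem{MS} S. Morris and H. S. Shin, Global games: theory and applications, in \emph{Advances in Economics and Econometrics}, Cambridge University Press, 2003.

\bibitem{NST} M. Nutz, J. San Mart\'in and X. Tan, Convergence to the mean field game limit: a case study, \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{Volpert} A. I. Vol'pert, The spaces $BV$ and quasilinear equations, \emph{Math. USSR-Sb.} 2 (1967).

\bibitem{Weinberger} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, \emph{Rend. Mat.} 8 (1975).

\end{thebibliography}

\end{document}
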